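\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\cube}{{\{-1,1\}^n}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title{Pisier's inequality by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyt\"onen and Naor proved that in every Banach space $X$ the constant $\PP_p^n(X)$ of their generalized Pisier inequality on $\{-1,1\}^n$ is at most $\sum_{k=1}^n 1/k$. We prove this by induction on the number of coordinates. The induction rests on one elementary identity, which shows that the $k$th coordinate costs at most $1/k$. The same identity yields a dimension-free bound in spaces of finite cotype directly from the definition of cotype. From this we recover, with a smaller constant, the theorem of Hyt\"onen and Naor on interpolation spaces $[H,Y]_\theta$. Their theorem on duals of $\mathrm{UMD}^+$ spaces follows from the identity as well.
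\end{abstract}

\section{Introduction}

Let $(X,\|\cdot\|)$ be a Banach space, let $n\in\mathbb N$, and write $[n]=\{1,\ldots,n\}$. For $f:\cube\to X$ and $j\in[n]$ put
$$
\partial_jf(\e)\eqdef\frac{f(\e)-f(\e_1,\ldots,-\e_j,\ldots,\e_n)}{2},
\qquad \Delta f\eqdef\sum_{j=1}^n\partial_jf.
$$
The operator $\Delta^{-1}$ inverts $\Delta$ on functions of mean zero and vanishes on constants. The letter $\mu$ stands for the uniform probability measure on a discrete cube. For a function of $\e\in\cube$, or of $(\e,\delta)\in\cube\times\cube$, we write $\|\cdot\|_p$ for its $L_p$ norm with respect to $\mu$ or $\mu\times\mu$.

Pisier~\cite{Pis86} showed that for $n\ge2$,
\begin{equation}\label{eq:pisier}
\Big\|f-\int f\,d\mu\Big\|_p\le K\log n\,\Big\|\sum_{j=1}^n\delta_j\partial_jf(\e)\Big\|_p,
\end{equation}
where $K$ is a universal constant. By an example of Talagrand~\cite{Tal93}, the logarithm is needed for some spaces $X$. Naor and Schechtman~\cite{NS02} removed it for $\mathrm{UMD}$ spaces. Hyt\"onen and Naor~\cite{HN13} then introduced a version of~\eqref{eq:pisier} for $n$ unrelated functions.

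\begin{definition}[Pisier constant]
Let $\PP_p^n(X)$ be the least $\PP\ge0$ such that
\begin{equation}\label{eq:def}
\Big\|\sum_{j=1}^n\partial_jf_j\Big\|_p\le\PP\,\Big\|\sum_{j=1}^n\delta_j\Delta f_j(\e)\Big\|_p
\end{equation}
for all $f_1,\ldots,f_n:\cube\to X$, and let $\PP_p(X)=\sup_n\PP_p^n(X)$.
\end{definition}

The choice $f_j=\Delta^{-1}\partial_jf$ turns~\eqref{eq:def} into an inequality of the form~\eqref{eq:pisier}. Our main purpose is to give a short proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.3]{HN13}}]\label{thm:main}
Let $X$ be any Banach space and let $p\in[1,\infty]$. Then all $f_1,\ldots,f_n:\cube\to X$ satisfy
\begin{equation}\label{eq:main}
\Big\|\sum_{j=1}^n\Delta^{-1}\partial_jf_j\Big\|_p\le\Big(\sum_{k=1}^n\frac1k\Big)\Big\|\sum_{j=1}^n\delta_jf_j(\e)\Big\|_p.
\end{equation}
In particular, $\PP_p^n(X)\le\sum_{k=1}^n1/k$.
\end{theorem}

The last assertion is~\eqref{eq:main} applied to $\Delta f_1,\ldots,\Delta f_n$. The bounds on $\PP_p(X)$ below are obtained by the same substitution.

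The proof in~\cite{HN13} passes by duality to a quotient of $L_q(L_q(X^*))$. It then constructs a one-parameter family of auxiliary functions, computes their Rademacher projections, estimates their norms and integrates over the parameter. We use none of these steps. Instead we compare the left side of~\eqref{eq:main} with the $n$ analogous expressions in which one coordinate is frozen. It differs from their average by $1/n$ times a function that Jensen's inequality controls, and induction finishes the proof. The whole argument consists of Section~\ref{sec:delete} and one display in Section~\ref{sec:main}.

The same comparison gives the dimension-free results of~\cite{HN13}. We reach the one on interpolation spaces through cotype.

\begin{theorem}\label{thm:cotype}
Let $p\in[1,\infty)$ and $\max\{p,2\}\le r<\infty$. Suppose that for all $m\in\mathbb N$ and $x_1,\ldots,x_m\in X$,
\begin{equation}\label{eq:cotype}
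\Big(\sum_{i=1}^m\|x_i\|^r\Big)^{1/r}\le C\Big(\int_{\{-1,1\}^m}\Big\|\sum_{i=1}^m\eta_ix_i\Big\|^pd\mu(\eta)\Big)^{1/p}.
\end{equation}
Then $\PP_p(X)\le\sqrt2\,Cr$.
\end{theorem}

By Kahane's inequality, a space of finite cotype satisfies~\eqref{eq:cotype} for each $p\in[1,\infty)$, with suitable $r$ and $C$. Nontrivial type implies finite cotype~\cite[Theorem~7.1.14]{HNVW17}, so Theorem~\ref{thm:cotype} covers the Banach lattices of nontrivial type treated in~\cite{HN13}.

The finiteness of $\PP_p(X)$ under finite cotype is known. It was proved for the classical inequality by Ivanisvili, van Handel and Volberg~\cite{IVV20}, and their method was applied to~\eqref{eq:def} in~\cite{IV21,Vol22}. That method differentiates the heat kernel, symmetrizes the resulting biased signs, and compares them with unbiased signs by a theorem of Maurey and Pisier. Here only unbiased signs occur, and~\eqref{eq:cotype} is applied once, as it stands.

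\begin{theorem}\label{thm:interp}
Let $X=[H,Y]_\theta$ be a complex interpolation space, where $H$ is a Hilbert space, $Y$ is a Banach space and $\theta\in(0,1)$. Then for $p\in(1,\infty)$ and $q=p/(p-1)$,
$$
\PP_p(X)\le\sqrt2\,\max\Big\{p,\,q,\,\frac2{1-\theta}\Big\}.
$$
\end{theorem}

Since $\max\{p,q\}\ge2$, this implies the bound $2\max\{p,q\}/(1-\theta)$ of~\cite[Theorem~1.6]{HN13}.

Finally, following Garling~\cite{Gar90}, let $\beta_q^+(Z)\in[0,\infty]$ be the least $\beta$ such that every $Z$-valued $L_q$ martingale $(M_k)_{k=0}^n$, of any length, satisfies
\begin{equation}\label{eq:umd}
\int_\cube\mathbb E\Big\|M_0+\sum_{k=1}^n\delta_k(M_k-M_{k-1})\Big\|^qd\mu(\delta)\le\beta^q\,\mathbb E\|M_n\|^q.
\end{equation}
The space $Z$ is called $\mathrm{UMD}^+$ if $\beta_q^+(Z)<\infty$ for all $q\in(1,\infty)$.

\begin{theorem}[{\cite[Theorem~1.4 and Corollary~1.5]{HN13}}]\label{thm:umd}
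Suppose that $X^*$ is $\mathrm{UMD}^+$, and let $p\in(1,\infty)$ and $q=p/(p-1)$. Given $G:\cube\times\cube\to X$, put $f_j(\e)=\int\delta_jG(\e,\delta)\,d\mu(\delta)$. Then
$$
\Big\|\sum_{j=1}^n\Delta^{-1}\partial_jf_j\Big\|_p\le\beta_q^+(X^*)\|G\|_p.
$$
In particular, $\PP_p(X)\le\beta_q^+(X^*)$.
\end{theorem}

We include Theorem~\ref{thm:umd} to show that it comes from the same identity. Its martingale step is that of~\cite{HN13}, and we claim no simplification of that step.

\begin{remark}
The work closest to ours, besides~\cite{HN13}, is Areshidze's proof~\cite{Are26} that Rademacher type and Enflo type coincide, which reveals the coordinates in a random order. Summing our recursion gives formula~\eqref{eq:summed} below. For $f_j=\partial_jf$ this is Areshidze's decomposition of $f-\int f\,d\mu$, which also appears in integral form in~\cite{FL26}. A dual form of~\eqref{eq:summed} is obtained by integrating the expansion in the proof of~\cite[Lemma~4.1]{HN13}, and the change of variables in~\eqref{eq:v} is taken from that proof. What we add is the one-step recursion~\eqref{eq:recursion}, the induction that it permits, and the resulting route to Theorems~\ref{thm:cotype} and~\ref{thm:interp}.
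\end{remark}

\section{Deleting a coordinate}\label{sec:delete}

Every $f:\cube\to X$ has a Walsh expansion $f=\sum_{A\subseteq[n]}\widehat f(A)W_A$, where $W_A(\e)=\prod_{i\in A}\e_i$. The function $\Delta^{-1}\partial_jW_A$ equals $W_A/|A|$ if $j\in A$, and vanishes otherwise.

Fix $f_1,\ldots,f_n:\cube\to X$. For $S\subseteq[n]$ define
$$
u_S\eqdef\sum_{j\in S}\sum_{A\ni j}\frac{\widehat{f_j}(A)}{|A\cap S|}W_A,
\qquad
F_S(\e,\delta)\eqdef\sum_{j\in S}\delta_jf_j(\e).
$$
These are the functions on the two sides of~\eqref{eq:main} when the coordinates outside $S$ are frozen. In particular, $u_\emptyset=0$ and $u_{[n]}=\sum_j\Delta^{-1}\partial_jf_j$. We abbreviate $F=F_{[n]}$.

Let $\delta^S\in\cube$ agree with $\delta$ on $S$ and equal $1$ elsewhere. Multiplying sign vectors coordinatewise, set
\begin{equation}\label{eq:v}
v_S(\e)\eqdef\int F_S(\e\delta^S,\delta)\,d\mu(\delta)
=\sum_{j\in S}\ \sum_{A:\,A\cap S=\{j\}}\widehat{f_j}(A)W_A(\e).
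\end{equation}
The equality holds because $W_A(\e\delta^S)=W_A(\e)W_{A\cap S}(\delta)$ and the Walsh functions are orthonormal. The pair $(\e\delta^S,\delta)$ has the same distribution as $(\e,\delta)$, and $F_S$ is the average of $F$ over the signs $(\delta_j)_{j\notin S}$. Hence, by Jensen's inequality, for every $p\in[1,\infty]$,
\begin{equation}\label{eq:jensen}
\|v_S\|_p\le\|F_S\|_p\le\|F\|_p.
\end{equation}

\begin{lemma}\label{lem:recursion}
Every nonempty $S\subseteq[n]$ satisfies
\begin{equation}\label{eq:recursion}
|S|\,u_S=v_S+\sum_{i\in S}u_{S\setminus\{i\}}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are combinations of the terms $\widehat{f_j}(A)W_A$ with $j\in A\cap S$. Fix such a term and write $k=|S|$ and $a=|A\cap S|$. Its coefficient on the left is $k/a$.

On the right, the index $i=j$ contributes nothing, and each of the $k-a$ indices $i\in S\setminus A$ contributes $1/a$. If $a\ge2$, then the other $a-1$ indices contribute $1/(a-1)$ each, while $v_S$ contributes $0$. If $a=1$, then there are no other indices, and $v_S$ contributes $1$. In both cases the total is $(k-a)/a+1=k/a$.
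\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By~\eqref{eq:recursion} and~\eqref{eq:jensen}, every nonempty $S\subseteq[n]$ satisfies
$$
\|u_S\|_p\le\frac{\|F\|_p}{|S|}+\max_{i\in S}\|u_{S\setminus\{i\}}\|_p.
$$
Since $u_\emptyset=0$, induction on $|S|$ gives $\|u_S\|_p\le\big(1+\frac12+\cdots+\frac1{|S|}\big)\|F\|_p$. For $S=[n]$ this is~\eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:cotype}}

We now keep the middle term of~\eqref{eq:jensen}, which cotype makes small for a typical small set $S$. Write $\mathbb E_k$ for the average over all $k$-element sets $S\subseteq[n]$. Removing a uniformly random element from a uniformly random $k$-element set leaves a uniformly random $(k-1)$-element set. So~\eqref{eq:recursion} gives $\mathbb E_ku_S=\frac1k\mathbb E_kv_S+\mathbb E_{k-1}u_S$, and therefore
\begin{equation}\label{eq:summed}
u_{[n]}=\sum_{k=1}^n\frac1k\,\mathbb E_kv_S.
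\end{equation}

To estimate the $k$th term we split $[n]$ into disjoint blocks. (Splitting into disjoint equidistributed pieces is also the idea behind the Maurey--Pisier comparison theorem; see~\cite[Proposition~3.2]{Pis86}.) Put $m=\lfloor n/k\rfloor\ge n/(2k)$. Let $S_1,\ldots,S_m\subseteq[n]$ be disjoint sets of size $k$, and let $U$ be their union. As $p\le r$, H\"older's inequality and~\eqref{eq:cotype} give, at every point $(\e,\delta)$,
$$
\frac1m\sum_{i=1}^m\|F_{S_i}(\e,\delta)\|^p\le\frac{C^p}{m^{p/r}}\int\Big\|\sum_{i=1}^m\eta_iF_{S_i}(\e,\delta)\Big\|^pd\mu(\eta).
$$
For each fixed $\eta$, the sum $\sum_i\eta_iF_{S_i}$ has the same distribution as $F_U$. Integrating in $(\e,\delta)$ and using~\eqref{eq:jensen}, we get
$$
\frac1m\sum_{i=1}^m\|F_{S_i}\|_p\le\Big(\frac1m\sum_{i=1}^m\|F_{S_i}\|_p^p\Big)^{1/p}\le\frac{C}{m^{1/r}}\|F_U\|_p\le C\Big(\frac{2k}n\Big)^{1/r}\|F\|_p.
$$
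Averaged over all choices of $(S_1,\ldots,S_m)$, the left side becomes $\mathbb E_k\|F_S\|_p$. Hence~\eqref{eq:summed} and~\eqref{eq:jensen} yield
$$
\|u_{[n]}\|_p\le C\Big(\frac2n\Big)^{1/r}\sum_{k=1}^nk^{1/r-1}\,\|F\|_p\le2^{1/r}Cr\,\|F\|_p,
$$
because $\sum_{k=1}^nk^{1/r-1}\le\int_0^nt^{1/r-1}dt=rn^{1/r}$. Since $r\ge2$, the theorem follows.\qed

\begin{remark}
Formula~\eqref{eq:summed} also shows that, for general $X$ and any $p$, the constant in~\eqref{eq:main} is optimal up to subtracting $\log2$. The example is a variant of Talagrand's~\cite{Tal93}. Let $d(x)$ count the negative coordinates of $x\in\cube$. Put $g_j(x)=-1/d(x)$ if $x_j=-1$, and $g_j(x)=0$ otherwise. Take $X=\ell_\infty(\cube)$ and $f_j(\e)(z)=g_j(\e z)$. Since $\sum_j|g_j|\le1$, we have $\|F\|_p\le1$. On the other hand,
$$
v_S(\e)(\e)=\int\sum_{j\in S}\delta_jg_j(\delta^S)\,d\mu(\delta)=\mu\{\delta:d(\delta^S)\ge1\}=1-2^{-|S|}.
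$$
Thus $\|u_{[n]}(\e)\|\ge\sum_{k=1}^n(1-2^{-k})/k\ge\sum_{k=1}^n1/k-\log2$ for every $\e$.
\end{remark}

\section{Proof of Theorem~\ref{thm:interp}}

By Theorem~\ref{thm:cotype} it suffices to check~\eqref{eq:cotype} with $C=1$ and $r=\max\{p,q,s\}$, where $s=2/(1-\theta)$. This is the usual Hausdorff--Young argument, as in~\cite{Pee69}. It needs two standard facts~\cite[Theorems~4.1.2 and~5.1.2]{BL76}. First, an operator that is a contraction at both endpoints is a contraction between the complex interpolation spaces. Second, over a measure space with finitely many points,
$$
[L_{p_0}(X_0),L_{p_1}(X_1)]_\lambda=L_{p_\lambda}([X_0,X_1]_\lambda),\qquad\frac1{p_\lambda}=\frac{1-\lambda}{p_0}+\frac\lambda{p_1},
$$
with equal norms, for $p_0\in[1,\infty)$, $p_1\in[1,\infty]$ and $\lambda\in(0,1)$.

For a function $h$ on $\{-1,1\}^m$ let $Rh=\big(\int\eta_ih(\eta)\,d\mu(\eta)\big)_{i=1}^m$. By Bessel's inequality, $R$ is a contraction from $L_2(H)$ to $\ell_2^m(H)$. By the triangle inequality, it is a contraction from $L_1(Z)$ to $\ell_\infty^m(Z)$ for every Banach space $Z$. Interpolating with $Z=Y$ shows that $R:L_{s'}(X)\to\ell_s^m(X)$ is a contraction, where primes denote conjugate exponents. Since $r\ge s$, interpolating again with $Z=X$ shows that $R:L_{r'}(X)\to\ell_r^m(X)$ is a contraction. Now take $h(\eta)=\sum_i\eta_ix_i$. As $r\ge q$, we have $r'\le p$, and so
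$$
\Big(\sum_{i=1}^m\|x_i\|^r\Big)^{1/r}\le\|h\|_{r'}\le\|h\|_p.
$$
This is~\eqref{eq:cotype} with $C=1$.\qed

\section{Proof of Theorem~\ref{thm:umd}}

Let $E_S$ be the operator that averages over the coordinates in $S$. By~\eqref{eq:v} we have $v_S=\sum_{j\in S}(E_{S\setminus\{j\}}-E_S)f_j$, so~\eqref{eq:recursion} reads
$$
u_S=\frac1{|S|}\sum_{j\in S}\Big(u_{S\setminus\{j\}}+(E_{S\setminus\{j\}}-E_S)f_j\Big).
$$
Iterating from $S=[n]$ shows that $u_{[n]}$ is the average, over all permutations $\sigma$ of $[n]$, of
$$
w_\sigma\eqdef\sum_{k=1}^n(E_{S_k}-E_{S_{k-1}})f_{\sigma(k)},\qquad\text{where }S_k=[n]\setminus\{\sigma(1),\ldots,\sigma(k)\}.
$$
This is the permutation formula of~\cite{HN13}, in the form used in~\cite{Esk21}. It remains to bound each $w_\sigma$.

For $g:\cube\to X^*$, the functions $M_k=E_{S_k}g$ form a martingale with $M_n=g$. Put $D(\e,\delta)=\sum_{k=1}^n\delta_{\sigma(k)}(M_k-M_{k-1})(\e)$. The substitution $\delta\mapsto-\delta$ shows that $M_0+D$ and $M_0-D$ have equal norms. So~\eqref{eq:umd} gives $\|D\|_q\le\|M_0+D\|_q\le\beta_q^+(X^*)\|g\|_q$. Since the operators $E_S$ are symmetric,
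$$
\Big|\int\langle g,w_\sigma\rangle\,d\mu\Big|=\Big|\iint\langle D,G\rangle\,d\mu\,d\mu\Big|\le\beta_q^+(X^*)\|g\|_q\|G\|_p.
$$
Hence $\|w_\sigma\|_p\le\beta_q^+(X^*)\|G\|_p$, and averaging over $\sigma$ gives the asserted inequality. Applying it to functions of the form $G(\e,\delta)=\sum_j\delta_j\Delta h_j(\e)$ gives the bound on $\PP_p(X)$.\qed

\end{document}
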